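# Nodal codes and true irregular families of periodic orbits in a 3-D model potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three harmonic oscillators with the coupling $-\epsilon xz^2-\eta yz^2$ are studied for large $\epsilon$. Numerical work has indicated that this system has irregular families of periodic orbits, i.e. families with no connection to the unperturbed system. It is proved here that such families exist. A sequence of integers, the nodal code, is attached to a class of periodic orbits. It is shown to survive continuation and bifurcations of every multiplicity, while $\epsilon$ varies without bound and all other parameters vary in any prescribed compact set. Orbits with prescribed codes are then constructed, and their perpendicular crossings with the plane of symmetry are found to lie on lines. For each large $\epsilon$ there are at least $\exp(c\,\epsilon\ln\epsilon)$ irregular families, no two of them connected. The results persist when the potential is modified so that all motions are bounded.

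## 1. Introduction - Motivation

A basic question about a perturbed integrable system is which of its periodic orbits descend from orbits of the unperturbed one. The families that do not are called *irregular*. There are two ways of recognising them.

The first is to follow numerically a family and the families that bifurcate from it. Such a search is never complete, since a bridge to the unperturbed system may have an arbitrarily high multiplicity or may lie at unexplored parameter values.

The second is to find an invariant that no bifurcation can change. In 2-D systems the energy surface has three dimensions, and the knotting and linking of orbits restrict the possible connections (Ghrist et al. 1997). In 3-D systems it has five dimensions, and orbits can be neither knotted nor linked with each other.

Barbanis, Varvoglis & Vozikis (1999, hereafter BVV) took the first way in a 3-D model potential. They found pairs of families that appear to be irregular, and they pointed out that no existence proof was available in three dimensions. We know of no later proof. Here we take the second way, in the same potential, with three aims:

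(a) to construct an invariant that survives all bifurcations and changes of all the parameters;

(b) to prove that orbits with prescribed values of this invariant exist and are irregular;

(c) to estimate how many such families there are and at which coupling they appear.

Section 2 recalls earlier work and defines connections. Section 3 introduces the code, and Sect. 4 proves its invariance. The irregular families are constructed in Sect. 5, and Sect. 6 discusses the results and their limits. Two estimates are proved in the Appendices.

## 2. Remarks on previous results

### 2.1. The model and its lines

The Hamiltonian is

$$H=\tfrac12(p_x^2+p_y^2+p_z^2)+\tfrac12(Ax^2+By^2+Cz^2)-\epsilon xz^2-\eta yz^2=h. \tag{1}$$

BVV used $A=0.9$, $B=0.4$, $C=0.225$, $h=0.00765$, $\epsilon=0.56$ and $\eta=0.20$. The change $x\to-x$ reverses the sign of $\epsilon$, so we take $\epsilon\ge0$.

A *perpendicular crossing* (p.c.) is a point with $z=p_x=p_y=0$. An orbit is symmetric about each of its p.c.'s: $x$ and $y$ are even in time and $z$ is odd. Hence an orbit with p.c.'s at times $0$ and $T$ has period $2T$. Barbanis & Contopoulos (1995) observed that the p.c.'s of periodic orbits are arranged along lines of the $x$–$y$ plane. BVV suggested that these lines form an incomplete fractal repeller.

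### 2.2. Irregular orbits

Irregular families of 2-D systems go back to Contopoulos (1970). Contopoulos & Grousouzakou (1996) called them genuine if a change of parameters cannot join them to regular families.

BVV examined the multiplicities 11 and 29 for $0\le\epsilon\le0.56$. They noted that bridges might exist at larger $\epsilon$, and they found that one seemingly irregular pair is joined to a basic orbit when $\eta$ is varied. We therefore use a very wide notion of connection.

Fix any compact set $\mathcal D$ of values $\lambda=(A,B,C,h,\eta)$ with $A,B,C,h>0$. For example, $\mathcal D$ may be a box, as large as we please, around the values of BVV. Let $\mathcal P$ be the set of all $(\epsilon,\lambda,w,T)$ such that $\epsilon\ge0$, $\lambda\in\mathcal D$, $w$ is a point of the surface $H=h$, and $T>0$ is a period, not necessarily the least one, of the solution through $w$.

Two periodic orbits are *connected* if one is reached from the other by finitely many steps of two kinds:

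- a move inside a connected subset of $\mathcal P$;
- the replacement of $T$ by another period of the same orbit.

This allows turning points and bridges of any multiplicity, symmetric or not, degenerate or not. An orbit is *truly irregular* (relative to $\mathcal D$) if it is connected to no orbit with $\epsilon=0$. It is then connected to no family that continues to the unperturbed system, such as the basic families 1a and 1b of BVV.

### 2.3. Nodal methods

The use of zero counts to separate branches of solutions is classical (Rabinowitz 1971). Terracini & Verzini (2000) and Papini & Zanolin (2000) constructed oscillating solutions of scalar equations with a sign-changing weight, and our shooting argument adapts the path method of the latter. In those problems the weight is a given function of time. Here it is produced by the orbit, so its intervals of constant sign could merge or vanish along a family, and this must be excluded.

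Periodic orbits of related slow–fast systems with two degrees of freedom were studied by Neishtadt et al. (2006) and Kristiansen (2014).

## 3. Troughs, crests and codes

The letters $c$ and $K$ denote positive constants that depend only on $\mathcal D$ and may change from line to line. We write $f_1\asymp f_2$ for $cf_2\le f_1\le Kf_2$. Six further constants are fixed in the order $\alpha_0,q_0,\Lambda,N,\delta,c_0$. Of these, $\alpha_0,\delta,c_0$ are small and the others large.

For $\epsilon>0$ we use the time $s=\sqrt A\,t$, denote $d/ds$ by a prime, and put

$$X=\frac{\epsilon x}{A},\quad Z=\frac{\epsilon z}{A},\quad u=y'+i\omega y,\quad \omega=\sqrt{B/A},\quad g=\frac{C-2\eta y}{A}.$$

The equations of motion become

$$X''+X=Z^2,\qquad Z''=(2X-g)Z, \tag{2}$$

$$u'=i\omega u+\eta A\epsilon^{-2}Z^2. \tag{3}$$

With $\rho^2=2h/A$, the energy integral reads

$$|u|^2+A^2\epsilon^{-2}E=\rho^2,\qquad E=X'^2+X^2+Z'^2-2XZ^2+gZ^2, \tag{4}$$

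and

$$E'=-(2\eta/A)\,y'Z^2. \tag{5}$$

Fix $G$ such that $|g|\le G$ whenever $|u|\le2\rho$ and $\lambda\in\mathcal D$.

A *trough* is a maximal time interval with $X<0$, and a *crest* is one with $X>0$. In a deep trough $Z$ oscillates rapidly, while on a high crest it behaves exponentially. At a simple zero of $X$ we define the *speed* $q$ and the *amplitude* $\alpha$ by

$$q=|X'|,\qquad \alpha^2=q^{-4/3}Z^2+q^{-2}Z'^2 .$$

At such a zero

$$|E-q^2|\le\alpha^2(q^2+Gq^{4/3}). \tag{6}$$

Thus if $\alpha\le\alpha_0$ and either $q$ or $E$ is large, then $E\asymp q^2$. By (4) this gives $|u|<\rho$ and $q\le K\epsilon$.

The next two lemmas hold for any continuous function $g(s)$ with $|g|\le G$. Their constants are not affected by decreasing $\alpha_0$ or increasing $q_0$. The proofs are in Appendices A and B.

**Lemma 1 (trough).** *Let a solution of (2) have $X(a)=0$, $X'(a)=-q$ with $q\ge q_0$, and $0<\alpha(a)\le\alpha_0$. Put*

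$$\nu=\min\{q^{1/2},\,\alpha(a)^{-6}\}.$$

*Then a trough $(a,b)$ follows, in which $X$ has a single critical point $m$. Moreover:*

*(i) $X'(b)\asymp q$, $\alpha(b)\asymp\alpha(a)$ and $X(m)\le-q^{2/3}$. In the trough $Z^2\le Kq^{4/3}$ and $\int_a^bZ^2\le3q$.*

*(ii) Each of the halves $(a,m)$ and $(m,b)$ has length $\asymp(\nu^2/q)^{1/3}$ and contains $\asymp\nu$ zeros of $Z$.*

**Lemma 2 (crest).** *Let $X''+X=F$ and $Z''=(2X-g)Z$, with $Z\not\equiv0$ and $0\le F\le Z^2$. Let $X(b)=0$ and $X'(b)=p\ge q_0$, and suppose that $\int_b^sF\le p/10$ as long as $X$ stays positive. Then a crest $(b,a)$ follows, with $|X'(a)|\asymp p$ and $X\ge cp\,d$, where $d(s)$ is the distance to the nearer end. Put $\beta^2=\alpha(a)^2+\alpha(b)^2$. Then:*

*(i) $\int_b^aZ^2\le K\beta^2p$, $\;Z^2\le K\beta^2p^{4/3}$, and $0\le a-b-\pi\le K\beta^2p^{-1/3}$.*

*(ii) $Z$ has at most one zero in $[b,a]$.*

*(iii) If this zero lies within distance $1/2$ of one end, the amplitude at the other end is at least $e^{\sqrt p/2}$ times the amplitude at that end.*

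We take $\alpha_0$ so small that (i) gives $\int Z^2<p/20$ whenever both amplitudes are at most $\alpha_0$.

A finite or infinite sequence of integers $n_j$, the *letters*, is *admissible* if all $n_j\ge N$ and, of any two neighbours, one is at least $\Lambda$ times the other.

**Definition.** A periodic orbit has the admissible *code* $(n_j)_{j\in\mathbb Z}$ if $|u|\le2\rho$ along it and the following conditions hold.

(a) The zeros of $X$ form a sequence $\dots<a_j<b_j<a_{j+1}<\dots$, where the $(a_j,b_j)$ are the troughs. At each zero the speed is at least $q_0$ and the amplitude at most $\alpha_0$.

(b) On each crest $\int_{b_j}^{a_{j+1}}Z^2\le X'(b_j)/10$.

(c) $Z$ has exactly $n_j$ zeros in $(t_{j-1},t_j]$. The *marks* $t_j$ are $t_j=b_j+\frac12$ if $n_j<n_{j+1}$, and $t_j=a_{j+1}-\frac12$ otherwise.

Thus each crest carries one mark, on the side of the smaller letter. Codes that differ by a shift of the index are identified.

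By Lemma 2(ii), trough $j$ contains between $n_j-2$ and $n_j$ zeros of $Z$. The orbit therefore determines which of two neighbouring letters is the smaller, hence the marks, and hence the code.

## 4. The code cannot change

The mechanism is the following. Having many zeros forces all the inequalities of the definition to be strict. A trough with far fewer zeros than its neighbour must have an appreciable amplitude, and this keeps the zeros of $Z$ away from the adjacent mark.

**Lemma 3.** *If $\Lambda$, and then $N$, are large enough, every orbit with an admissible code has these properties, where $q_j$ is the speed at $a_j$.*

*(i) $cn_j^2\le q_j\le K\epsilon$, and all amplitudes are at most $KN^{-1/6}$.*

*(ii) The bounds on $|u|$, the speeds, the amplitudes and the integrals in the definition are strict.*

*(iii) If $n_j$ is smaller than one of its neighbours, then $\alpha(a_j)\asymp\alpha(b_j)\asymp n_j^{-1/6}$.*

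*(iv) $Z(t_j)\ne0$ for all $j$.*

*Proof.* Lemma 1(ii) gives

$$n_j\asymp\min\{q_j^{1/2},\,\alpha(a_j)^{-6}\}. \tag{7}$$

Together with Lemma 1(i) and (6), this proves (i).

For large $N$ the speeds therefore exceed $q_0$ and the amplitudes are below $\alpha_0$. Lemma 2(i) makes (b) strict. At the zeros of $X$ we have $|u|<\rho$. Between two of them $|u|$ changes, by (3), by at most $K\epsilon^{-2}\int Z^2\le K/\epsilon\le K/N^2$. This proves (ii).

Lemmas 1 and 2 give $q_{j\pm1}\asymp q_j$. If a neighbour of $n_j$ is at least $\Lambda n_j$, then (7), applied to that neighbour, yields $q_j^{1/2}\ge c\Lambda n_j$. For large $\Lambda$ the minimum in (7) must then be the second term. This proves (iii).

Finally, each mark lies at distance $1/2$ from a trough to which (iii) applies. By (i), the amplitude at that end of the crest is at least $cp^{-1/12}$, where $p$ is the entry speed of the crest. If $Z$ vanished at the mark, Lemma 2(iii) would make the amplitude at the other end at least $cp^{-1/12}e^{\sqrt p/2}>1$. This contradicts (a). ∎

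**Theorem 1.** *Every periodic orbit connected to an orbit with an admissible code $(n_j)$ has the same code, and satisfies*

$$\epsilon\ge c\,\max_j n_j^2 .$$

*Hence all coded orbits are truly irregular, and orbits with different codes are not connected.*

*Proof.* The code does not depend on the choice of the period $T$. It suffices to show that the orbits with a given code form an open and closed subset of $\mathcal P$. The bound on $\epsilon$ then follows from Lemma 3(i).

*The subset is open.* A nearby element of $\mathcal P$ is $C^1$-close to the given orbit over a full period. The zeros of $X$ are simple, so they persist and no new ones appear. The strict inequalities persist as well. The zeros of $Z$ are simple, because $Z$ solves a linear equation and is not identically zero. None of them lies at a mark, so the counts in (c) are unchanged.

*The subset is closed.* Let orbits with the given code converge in $\mathcal P$. The limit has $\epsilon\ge cN^2$. Crests last at least $\pi$, so the number of troughs per period is bounded. Along a subsequence, this number and the labelling of the troughs are constant, and the $a_j$ and $b_j$ converge.

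The limits are distinct zeros of $X$, because the slopes there alternate in sign and have modulus at least $q_0$. There are no other zeros, since $X$ is convex in the troughs and $X\ge cp\,d$ on the crests. So the limit satisfies (a), (b) and $|u|\le2\rho$.

It also inherits the bounds (i) and (iii) of Lemma 3. In particular $Z\not\equiv0$, and the proof of (iv) applies to it. Its zeros are thus simple and avoid the marks, and (c) passes to the limit. ∎

## 5. Existence of irregular families

It remains to show that coded orbits exist. Call an admissible word $n_0,\dots,n_k$, with $k\ge1$, *symmetric* if $n_0$ and $n_k$ are odd. It generates an admissible periodic sequence through $n_{-j}=n_j=n_{j+2k}$. By a *line* we mean a compact connected set with more than one point.

**Theorem 2.** *Let $\lambda\in\mathcal D$, and let $n_0,\dots,n_k$ be a symmetric word with*

$$\max_j n_j\le c_0\sqrt\epsilon,\qquad |\eta|\,k\le c_0\,\epsilon .$$

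*Then the $x$–$y$ plane contains a line of perpendicular starting points whose orbits follow this word, in the sense of Steps 3 and 4 below. At least*

$$c\,\epsilon^{-1/3}\sum_{j=0}^k n_j^{2/3}-2$$

*points of the line are p.c.'s of periodic orbits with the code generated by the word. All these orbits are truly irregular.*

*Proof.* Since $N\le c_0\sqrt\epsilon$, we can make $\epsilon$ as large as needed by decreasing $c_0$. Put $P_2=\epsilon\rho/(2A)$ and $P_1=\delta P_2$. Consider the quadrilateral

$$\mathcal R=\{(P,M):\ P_1\le P\le P_2,\ \tfrac12\le M\le P\}.$$

To each of its points we assign the p.c. at $s=0$ with

$$X=-M,\qquad Z'=\sqrt{P^2-M^2},\qquad \omega y=\sqrt{\rho^2-A^2P^2/\epsilon^2}.$$

Then (4) holds and $E(0)=P^2$. This embeds $\mathcal R$ in the $x$–$y$ plane.

*Step 1. Control of the $y$-oscillator.* We shall follow each orbit through at most $2k+1$ troughs and crests. Each passage will start with $|u|\le\rho$ and have $\int Z^2\le K\epsilon$.

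The estimates giving this last bound assume $|g|\le G$, but the argument is not circular. Freeze $g$ at the first moment when $|u|=2\rho$ and apply the estimate. By (3), $|u|$ has changed by at most $K/\epsilon$, so there is no such moment.

By (5), all the passages together change $E$ by at most $Kc_0\epsilon^2$. This is less than $P_1^2/2$ for small $c_0$. By (4) and (6), therefore,

$$P^2/2\le E\le2P^2,\qquad \rho/2\le|u|\le\rho,\qquad q\asymp P \tag{8}$$

at all stages, with constants independent of $\delta$.

We take $N$ so large that a trough entered with amplitude $\alpha_0$ has fewer than $N/2-3$ zeros of $Z$. We take $c_0$ so small that every $n_j/q^{1/2}$ is small. Lemma 1 then has two consequences.

- If the entry amplitude is positive and below $1/\epsilon$, each half of the trough has more than $n_j+3$ zeros.
- If a trough, or one of its halves, has between $n_j/2-3$ and $n_j+3$ zeros, then

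$$\alpha\asymp n_j^{-1/6}\ \text{at both ends},\qquad \text{each half has length}\asymp(n_j^2/P)^{1/3}. \tag{9}$$

*Step 2. The central trough.* While $X<0$, the quantity $e=E-gZ^2$ is a sum of non-negative terms. We have

$$\int_0^sZ^2\le X'\le\sqrt e,\qquad |e'|=|2gZZ'|\le G(Z^2+e).$$

Gronwall's inequality gives $e\le KP^2$ for $s\le\pi/2$. Also $X\ge-M\cos s$. So the trough ends at some $b_0\le\pi/2$, with $X'(b_0)>0$ and $\int Z^2\le KP$. By symmetry it begins at $a_0=-b_0$.

The amplitude $\alpha(a_0)$ is continuous on $\mathcal R$ and vanishes exactly on the side $M=P$. On the side $M=\frac12$ it exceeds $\alpha_0$, for otherwise Lemma 1(i) would give $M\ge q^{2/3}$.

*Step 3. Shooting.* Write $Z=r\sin\theta$ and $Z'=r\cos\theta$, with $\theta$ continuous and $\theta(0)=0$. The number of zeros of $Z$ in $(0,s]$ is the integer part of $\theta(s)/\pi$. Put

$$J_j=\tfrac12(n_0-1)+n_1+\dots+n_j .$$

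Call a point of $\mathcal R$ *$j$-good* if $Z\not\equiv0$, conditions (a) and (b) hold from $a_0$ to $a_j$, and $Z$ has $J_i$ zeros in $(0,t_i]$ for every $i<j$.

We claim that every path in $\mathcal R$ from the side $M=P$ to the side $M=\frac12$ contains, for each $j\le k$, a subpath $\Gamma_j$ of $j$-good points on which $\alpha(a_j)$ runs from a value below $1/\epsilon$ to $\alpha_0$. For $j=0$ this follows from Step 2.

Suppose that $\Gamma_j$ is given, with $j<k$. By Lemma 1 its orbits reach $b_j$. Put $p=X'(b_j)$. From there on, replace the term $Z^2$ in the equations for $X$ and $u$ by

$$F=\chi(I/p)Z^2,\qquad I'=F,\qquad I(b_j)=0 .$$

Here $\chi$ is Lipschitz, $0\le\chi\le1$, $\chi=1$ on $[0,\frac1{20}]$ and $\chi=0$ on $[\frac1{10},\infty)$. Then $I\le p/10$, so Lemma 2 applies at every point of $\Gamma_j$. The modified orbits cross a crest $(b_j,a_{j+1})$ and depend continuously on the point.

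By Step 1 and Lemma 2(ii), the angle $\theta(b_j+\frac12)$ exceeds $(J_j+1)\pi$ at one end of $\Gamma_j$ and is below $J_j\pi$ at the other. Choose a subpath on which it runs from $J_j\pi$ to $(J_j+1)\pi$, staying strictly between these values in the interior. On this subpath (9) holds for trough $j$.

At both ends of the subpath $Z(b_j+\frac12)=0$, with opposite signs of $Z'$. By Lemma 2(ii), $Z(a_{j+1})$ has opposite signs at the two ends. By Lemma 2(iii) and (9), $\alpha(a_{j+1})>1$ at both.

Start from the end where $\theta=J_j\pi$ and stop at the first point where $Z(a_{j+1})=0$. There Lemma 2(iii) gives

$$\alpha(a_{j+1})\le e^{-\sqrt p/2}<1/\epsilon .$$

At the intermediate points $Z$ has the sign $(-1)^{J_j}$ at both $b_j+\frac12$ and $a_{j+1}$. By Lemma 2(ii) it has no zero in $[b_j+\frac12,a_{j+1})$, and the same is true at the stopping point. So it has $J_j$ zeros in $(0,t_j]$, for either position of the mark.

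Let $\Gamma_{j+1}$ be the part of this piece that starts at the last point where $\alpha(a_{j+1})=\alpha_0$. On it both amplitudes of the crest are at most $\alpha_0$, so $\int Z^2<p/20$. Hence $\chi=1$ throughout, and the orbits are true orbits of (1). This proves the claim.

*Step 4. The line.* Let $T$ be the moment of minimum $X$ in trough $k$. Let $S$ be the set of $k$-good points with

$$\theta(T)=\left[J_{k-1}+\tfrac12(n_k+1)\right]\pi .$$

By Step 1, $\theta(T)$ lies on opposite sides of this value at the two ends of $\Gamma_k$. So $S$ meets every path from $M=P$ to $M=\frac12$.

On $S$, (9) holds for all the troughs $0,\dots,k$. The orbit segments are uniformly bounded, and Lemma 2(iii) keeps the zeros of $Z$ off the marks. The closedness argument of Theorem 1 then shows that $S$ is compact.

We use the crossing lemma (Pireddu 2009, Lemma 1.1.17): a compact subset of a topological rectangle that meets every path between two opposite sides contains a compact connected set meeting the other two sides. Thus $S$ contains a line $\mathcal L$ that joins $P=P_1$ to $P=P_2$.

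*Step 5. Closing the orbits.* On $\mathcal L$ we have $X'(T)=Z(T)=0$, so only the condition $y'(T)=0$ is missing. Put $\Sigma=\sum_{j=0}^kn_j^{2/3}$. By (9) and Lemma 2(i),

$$T-k\pi\asymp P^{-1/3}\,\Sigma ,$$

with constants independent of $\delta$. The values of $T$ at $P=P_1$ and at $P=P_2$ therefore differ by at least

$$(c\,\delta^{-1/3}-K)\,P_2^{-1/3}\Sigma\ \ge\ P_2^{-1/3}\Sigma ,$$

provided $\delta$ is small. By (3) and (8), the continuous argument of $u$ satisfies

$$\left|\arg u(T)-\tfrac\pi2-\omega T\right|\le K|\eta|k/\epsilon\le1 .$$

So $\arg u(T)$ covers along $\mathcal L$ an interval of length at least $\omega P_2^{-1/3}\Sigma-2$. It equals $\pi/2$ modulo $\pi$ at no fewer than $c\,\epsilon^{-1/3}\Sigma-2$ points. At these points $y'(T)=0$, so the orbit has a second p.c. and is periodic.

The whole orbit is obtained from the segment $[0,T]$ by reflections. The amplitudes are at most $KN^{-1/6}$, so (a) and (b) hold for the reflected segments too. The marks are symmetric and are not zeros of $Z$. The counts around $s=0$ and $s=T$ are $2J_0+1=n_0$ and $n_k$, respectively. The orbit thus has the required code, and Theorem 1 shows that it is truly irregular. ∎

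We now draw four consequences. Put $c_1=c_0/(1+\max_{\mathcal D}|\eta|)$.

**Corollary 1 (threshold).** *Let a symmetric word $n_0,\dots,n_k$ have largest letter $n_*$, and let $\lambda\in\mathcal D$. No periodic orbit has its code when $\epsilon<cn_*^2$. Periodic orbits with this code and with p.c.'s exist for every $\epsilon\ge K\max\{n_*^2,k\}$.*

*Proof.* The first statement is in Theorem 1. For the second, the longer word $n_0,\dots,n_{lk}$ is symmetric and generates the same code. Choose $l$ with $c_1\epsilon/2\le lk\le c_1\epsilon$. Theorem 2 then gives at least $c\,\epsilon^{2/3}-2>0$ p.c.'s. ∎

**Corollary 2 (number).** *For every $\lambda\in\mathcal D$ and every $\epsilon\ge K$ there are at least $\exp(c\,\epsilon\ln\epsilon)$ truly irregular periodic orbits with p.c.'s, no two of which are connected.*

*Proof.* Put $n=c_0\sqrt\epsilon$ and $k=\lfloor c_1\epsilon\rfloor$. Choose odd letters alternately from $[n/(4\Lambda),\,n/(2\Lambda)]$ and from $[n/2,\,n]$. This gives at least $(c\sqrt\epsilon)^k$ symmetric words, and at most $2k$ of them generate the same code. Each word is realised by Theorem 2, and Theorem 1 separates the codes. ∎

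**Corollary 3 (pairs).** *Fix a symmetric word and $\lambda$. Consider the zeros of the map $(x,y,T)\mapsto(z,p_x,p_y)(T)$, defined by perpendicular starts with $p_z>0$. Keep those whose orbit has the code of the word, with $s=0$ in trough $0$ and $s=T$ in trough $k$. If at some $\epsilon$ they are all non-degenerate, then half of them have a positive Jacobian and half a negative one.*

*Proof.* By the proof of Theorem 1, these zeros form an open subset of the set of all zeros. By the same proof and the bounds of Lemmas 1 and 2, this subset is compact over bounded ranges of $\epsilon$. Its Brouwer degree is therefore independent of $\epsilon$. The degree is zero, because the subset is empty for small $\epsilon$. ∎

For large $\epsilon$ the system (1) allows escapes, but the results do not depend on this.

**Corollary 4 (bounded motion).** *Let $z_0>0$. Add to (1) a smooth even function of $z$ that vanishes for $|z|\le z_0$ and grows like $z^6$. All energy surfaces are then compact. With $N$ and the constants now depending on $z_0$, and with $|z|\le z_0$ added to the definition of the code, all the results above remain valid.*

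*Proof.* The minimum of the potential in (1) over $x$ and $y$ is bounded below by a negative multiple of $z^4$, which gives compactness. On a coded orbit, Lemmas 1–3 give

$$|z|=A|Z|/\epsilon\le K\epsilon^{-1/3}\le KN^{-2/3}<z_0$$

for large $N$. So the new condition is closed and always strict, and the proof of Theorem 1 is unchanged. The orbits of Theorem 2 do not feel the added term. ∎

## 6. Summary and conclusions

BVV gave numerical evidence for a few irregular pairs of the Hamiltonian (1), by examining two multiplicities in a bounded range of $\epsilon$. We have proved that this Hamiltonian has infinitely many mutually unconnected irregular families of orbits that cross the plane of symmetry perpendicularly. This holds in particular for their values of $A$, $B$, $C$, $h$ and $\eta$.

Bridges of every multiplicity and symmetry are excluded, for all $\epsilon$ and for all other parameters in $\mathcal D$. The families come in pairs in the sense of Corollary 3. For words with $k\le n_*^2$, the coupling at which a code first appears is determined up to a constant factor: it is $\asymp n_*^2$. The p.c.'s that we construct for a given word lie on a line, along which the phase of the $y$-oscillator winds.

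The results have three limits.

- The constants have not been evaluated and the theorems concern large $\epsilon$. They do not decide whether the particular pairs computed by BVV at $\epsilon=0.56$ are irregular.
- The set $\mathcal D$ is arbitrary, but it is chosen before the codes. We do not claim that a single family stays isolated when $\eta$ is unbounded too.
- For $\eta\ne0$ the slow exchange of energy with the $y$-oscillator restricts our construction to words of length $c_0\epsilon/|\eta|$. The number of families obtained at a fixed $\epsilon$ is then finite, and the fractal repeller proposed by BVV is not established. For $\eta=0$ the restriction disappears, and infinitely many unconnected irregular families coexist at one value of $\epsilon$.

## Appendix A: Passage through a trough

We prove Lemma 1. Write $\alpha=\alpha(a)$ and

$$\mu=q^{-2/3},\quad \tau=q^{1/3}(s-a),\quad X=-q^{2/3}W,\quad Z=q^{2/3}\zeta .$$

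With dots for $d/d\tau$, Eqs. (2) become

$$\ddot W=-\mu W-\zeta^2,\qquad \ddot\zeta=-(2W+\mu g)\zeta ,$$

with $W(0)=0$, $\dot W(0)=1$ and $\zeta(0)^2+\dot\zeta(0)^2=\alpha^2$. While positive, $W$ is strictly concave. Since $\ddot W+\mu W\le0$, it cannot stay positive longer than $\pi\mu^{-1/2}$.

*Energy.* The function $e=\dot W^2+\mu W^2+\dot\zeta^2+2W\zeta^2$ satisfies

$$\dot e=-2\mu g\zeta\dot\zeta,\qquad 1\le e(0)\le1+\alpha^2 .$$

As long as $W>0$ and $e\le4$, we have $\int\zeta^2\le1-\dot W\le3$ and $\int\dot\zeta^2\le4\pi\mu^{-1/2}$. Hence $|e-e(0)|\le K\mu^{1/2}$. So the solution exists until $W$ returns to zero, with

$$0.9\le e\le1.1,\qquad |\dot W|\le1.1,\qquad \int Z^2ds=q\int\zeta^2d\tau\le3q .$$

*Amplitude.* On a time interval of length at most 2 with $0\le W\le1$, the norm of $(\zeta,\dot\zeta)$ changes by a bounded factor. Where $W\le1$ and this norm is at most $K\alpha$, the bound on $e$ gives $|\dot W|\ge0.8$. So $W$ reaches 1 before $\tau=2$, with positive slope, and the norm is then $\asymp\alpha$.

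On the interval where $W\ge1$ we use the Liouville–Green invariant (see Olver 1974). Put

$$\Omega=\sqrt{2W},\qquad \gamma=\dot W/\Omega^3,\qquad Y_0=\Omega\zeta^2+\dot\zeta^2/\Omega,\qquad Y=Y_0+\gamma\zeta\dot\zeta .$$

Since $|\gamma|\le\frac12$ and $|\zeta\dot\zeta|\le Y_0/2$, we have $Y\asymp Y_0$. Differentiation gives

$$\dot Y=\dot\gamma\,\zeta\dot\zeta-\mu g\,(2\zeta\dot\zeta/\Omega+\gamma\zeta^2),\qquad\text{so}\qquad |\dot Y|\le K(|\dot\gamma|+\mu)\,Y .$$

Here $\dot\gamma=\ddot W\Omega^{-3}-3\dot W^2\Omega^{-5}$. By concavity,

$$\int|\ddot W|\,d\tau\le2.2,\qquad \int\dot W^2\Omega^{-5}d\tau\le2.2\int_1^\infty(2W)^{-5/2}dW .$$

Also $\int\mu\,d\tau\le\pi\mu^{1/2}$. Hence $Y_0\asymp\alpha^2$ on the whole interval.

When $W$ returns to 1, the norm of $(\zeta,\dot\zeta)$ is again $\asymp\alpha$, so $\dot W\le-0.8$. By concavity $W$ reaches zero within time 2. Thus $X'(b)\asymp q$ and $\alpha(b)\asymp\alpha$, and $\zeta^2\le K\alpha^2$ throughout. The maximum $W_*$ of $W$ is at least 1. This proves (i).

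*Depth and length.* At the maximum $e=\mu W_*^2+\Omega Y_0$. Hence $1\asymp\mu W_*^2+\alpha^2W_*^{1/2}$, that is,

$$W_*\asymp\min\{\mu^{-1/2},\alpha^{-4}\}=\nu^{2/3}.$$

Each half of the trough lasts at least $W_*/1.1$. For the opposite bound, integrate the identity

$$\frac{d}{d\tau}(W\dot W+\zeta\dot\zeta)=e-2\mu W^2-5W\zeta^2-\mu g\zeta^2$$

over the trough. This gives

$$\int e\,d\tau\le K+5W_*\int|\ddot W|\,d\tau\le KW_* .$$

So each half lasts $\asymp W_*$ in $\tau$, and $\asymp(\nu^2/q)^{1/3}$ in $s$.

*Zeros.* We have $2W+\mu g\le3W_*$ everywhere. By concavity, $2W+\mu g\ge W_*/2$ on an interval that covers at least half of each half-trough. By Sturm's comparison theorem, each half contains between $cW_*^{3/2}-1$ and $KW_*^{3/2}+1$ zeros. Since $W_*^{3/2}\asymp\nu$ is large, (ii) follows. ∎

## Appendix B: Passage through a crest

We prove Lemma 2.

*Shape.* Variation of constants gives

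$$|X'+iX-pe^{i(s-b)}|\le p/10,\qquad X(s)=p\sin(s-b)+\int_b^s\sin(s-\sigma)F(\sigma)\,d\sigma .$$

So $X\ge p\sin(s-b)$ on $[b,b+\pi]$. Since $\sin0.11>0.1$, the crest ends at some $a\in[b+\pi,\,b+\pi+0.11]$. Moreover $|X'|\le1.1p$ on the crest, and $X'\le-0.89p$ on $[b+\pi,a]$.

The same formula, started from $a$, gives $X\ge0.89p\sin(a-s)$ on $[a-\pi,a]$. Therefore

$$cp\,d\le X\le1.1\,p\,d .$$

*Coercivity.* Put $Q=2X-g$ and $\ell=p^{-1/3}$. For any $\phi\in H^1(b,a)$, comparison of values at points a distance $\ell$ apart gives

$$\int_{d\le\ell}\phi^2\le2\int_{\ell\le d\le2\ell}\phi^2+2\ell^2\int\phi'^2 .$$

As $pd\ge p^{2/3}$ for $d\ge\ell$, it follows that $p^{2/3}\int\phi^2\le3\int(\phi'^2+pd\,\phi^2)$. Since $Q\ge cpd-G$, for large $p$ we obtain

$$\int_b^a(\phi'^2+Q\phi^2)\ge c\int_b^a\left(\phi'^2+pd\,\phi^2+p^{2/3}\phi^2\right). \tag{B1}$$

If $Z$ had two zeros, we could take $\phi=Z$ between them and $\phi=0$ elsewhere. The left side of (B1) would vanish, which is impossible. This proves (ii).

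For $\phi=Z$ the left side equals $[ZZ']_b^a\le K\beta^2p^{5/3}$. Hence

$$\int Z^2\le K\beta^2p,\qquad \int d\,Z^2\le K\beta^2p^{2/3},\qquad \int Z'^2\le K\beta^2p^{5/3}.$$

These bounds give

$$Z^2\le Z(b)^2+2\Big(\int Z^2\int Z'^2\Big)^{1/2}\le K\beta^2p^{4/3},\qquad X(b+\pi)\le\int d\,Z^2\le K\beta^2p^{2/3}.$$

Since $X'\le-0.89p$ after $b+\pi$, we get $a-b-\pi\le K\beta^2p^{-1/3}$. This proves (i).

*Growth.* Let $Z(s_0)=0$ with $s_0\in[b,b+\frac12]$. As (iii) concerns only the linear equation for $Z$, we may normalise $Z'(s_0)=1$. On $[b,b+\frac12]$ we have $|Q|\le1.44p$, so

$$|Z(b)|+|Z'(b)|\le Ke^{0.6\sqrt p}.$$

By (ii), $Z>0$ after $s_0$. The coefficient $Q$ is positive outside two end layers of width $K/p$, and $|Q|\le K$ inside them. So $Z'$ increases outside the layers, and $Z'(b+\pi/4)\ge\frac12$.

On $[b+\pi/4,\,b+3\pi/4]$ we have $Q\ge\sqrt2\,p-G\ge p$. Hence

$$Z'(b+3\pi/4)\ge\tfrac12\cosh(\pi\sqrt p/2).$$

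This bound persists up to the last layer, across which the norm of $(Z,Z')$ changes by a bounded factor. For large $p$ we conclude that

$$\frac{\alpha(a)}{\alpha(b)}\ge cp^{-1/3}e^{(\pi/2-0.6)\sqrt p}\ge e^{\sqrt p/2}.$$

If $s_0\in[a-\frac12,a]$, the same argument runs backwards in time through the same middle interval. This proves (iii). ∎
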